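\documentclass[10pt,aps,prl,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{physics}
\usepackage{hyperref}

\begin{document}

\title{Ground-state bipolaron dynamics in ion crystals at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bipolarons that are bound by quadratic spin-phonon coupling in a trapped-ion crystal. In the existing tweezer scheme they are pinned once the thermal energy exceeds one quantum of the axial trap. We show that this temperature limit can be removed. Pinning disappears when the tweezers do not distinguish empty from doubly occupied sites, although the hopping rates remain random. Swapping the phonon modes cyclically between tweezer pulses removes this randomness too, and the zero-point energy then locks the binding phase to $\pm\pi/2$. As a result, strongly bound bipolarons follow their ground-state dynamics for every phonon state, with an explicit error bound that does not depend on temperature. We also give a slower sequence that reaches any accuracy at any temperature using only global carrier pulses.
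\end{abstract}

\maketitle

\emph{Introduction}.---Crystals of trapped ions combine long-lived internal states with quantized vibrations that can be controlled by lasers, and are widely used for quantum simulation~\cite{Porras:2004,Monroe:2021}. Much of this success rests on the fact that interactions derived from linear spin-phonon coupling are insensitive to thermal motion~\cite{Molmer:1999}. Quadratic coupling gives access to further gates and models~\cite{Mazzanti:2021,Katz:2022}, but the energy shifts that it produces depend on the phonon numbers.

Gallagher et al.~\cite{Gallagher:2025} proposed to generate such a coupling with state-dependent optical tweezers. They found that the zero-point energy of the crystal binds spins into mobile bipolarons, in analogy to a mechanism for superconductivity studied by Han et al.~\cite{Han:2024}. Thermal phonons, however, create a random potential, and the bipolarons were found to be mobile only for $k_\text{B}T\lesssim\hbar\omega_z$, with $\omega_z$ the axial trap frequency. For their parameters this is a factor of twenty below the Doppler limit. Since then, state-dependent mode shifts from a tweezer have been measured~\cite{Leindecker:2026} and programmable polaron simulators with linear coupling have been proposed~\cite{Marijanovic:2026}. To our knowledge the temperature limit has not been lifted.

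In this letter, we show that a hot crystal can reproduce the bipolaron dynamics of a crystal in its ground state. We first determine when static tweezers pin a bipolaron, and find that a change of polarization avoids this. We then cancel the remaining thermal effects by permuting the phonon modes. Our main result, Eq.~\eqref{eq_main}, holds for every phonon state and any number of ions and bipolarons. Finally, we replace the mode permutations by carrier pulses. We build on dynamical decoupling~\cite{Viola:1999}, which has been used against thermal shifts in ion gates~\cite{Bermudez:2012}, and on joint-parity operations in cavities and ions~\cite{Tsunoda:2023,Jeon:2025}. In contrast to the case of gates, the phonon-dependent shift cannot simply be canceled here, because it is the only source of binding.

\emph{Tweezer setup}.---We use the effective model of Ref.~\cite{Gallagher:2025} and set $\hbar=1$. Each of $N$ ions in a harmonic trap has four levels $\ket{0}$, $\ket{1}=\ket{\uparrow}$, $\ket{2}=\ket{\downarrow}$ and $\ket{3}=\ket{\uparrow\downarrow}$, which encode two species of hardcore bosons $\hat c_{i\sigma}$. To first order in the tweezer strength, $H=H_J+H_\text{tw}$ with
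\begin{align}
H_J&=\sum_{i\neq j}\sum_{\sigma}J_{ij}\hat c^\dag_{i\sigma}\hat c_{j\sigma},\nonumber\\
H_\text{tw}&=\sum_i\hat O_i\hat\zeta_i,\qquad
\hat\zeta_i=\sum_m\frac{b_{mi}^2}{2\omega_m}\left(\hat n_m+\tfrac12\right).\label{eq_H}
\end{align}
Here $J_{ij}$ is real and symmetric, and $\omega_m$, $b_{mi}$ and $\hat n_m$ are the frequency, eigenvector and phonon number of axial mode $m$. The signed squared tweezer frequencies are $\hat O_i=I_i\sum_ko_k\ket{k}_i\bra{k}$, with $I_i>0$ the relative intensity on ion $i$. The two terms of $H$ come from different lasers and can be pulsed separately. All bounds below refer to this model with ideal pulses.

We consider equal numbers of $\uparrow$ and $\downarrow$ spins. We write $\hat q_i$ for the projector on single occupation of site $i$, and $P$ for the projector on the paired states, in which no site is singly occupied. The binding energy on site $i$ is $U_i=\kappa I_i\zeta_i$, with $\kappa=o_1+o_2-o_0-o_3>0$. In Ref.~\cite{Gallagher:2025} the intensities are chosen such that $U_i=U$ in the ground state of motion. Up to a constant, $H_\text{tw}$ then becomes
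\begin{equation}\label{eq_Hgs}
H_\text{gs}=\frac U2\sum_i\hat q_i .
\end{equation}
We denote by $h$ the norm of $H_J$ at the given particle number. For $n_\text{b}$ pairs, $h\le2n_\text{b}\max_i\sum_j|J_{ij}|$.

\emph{Bipolaron hopping}.---We first derive the pair hopping that results from alternating tweezer and hopping pulses. The calculation is a pulsed form of degenerate perturbation theory~\cite{Bravyi:2011}, and binding by a repeated phase is known from quantum walks~\cite{Ahlbrecht:2012}. We consider the cycle
\begin{equation}\label{eq_cycle}
C=e^{-iX}e^{-ia'\Theta}e^{-iX}e^{-ia\Theta},\qquad\Theta=\sum_i\vartheta_i\hat q_i,
\end{equation}
with $X=\tau H_J/2$ and $A=a+a'=\pm1$. Two hops from a paired state create at most four singly occupied sites. We let $\beta\ge1/2$ be an upper bound on $1/|2\sin(\Theta/2)|$ for states with two or four such sites, define $\xi=\tau h$, and assume $\beta\xi\le1/2$.

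We write $C=QE$, with $E=e^{-iA\Theta}$, $Q=e^{-iX}e^{-i\tilde X}$ and $\tilde X=e^{-ia'\Theta}Xe^{ia'\Theta}$. Then $Q=1-iX_1-X_2+\dots$, where $X_1=X+\tilde X$ and $X_2=(X_1^2+[X,\tilde X])/2$. Truncating this series before order $k$ leaves a remainder of norm at most $\xi^k/k!$. With $\Gamma=(1-E)^{-1}(1-P)$ we define
\begin{align}
Y_1&=-i\Gamma X_1P, & \Xi&=-iX_1EY_1-X_2P,\nonumber\\
Y_2&=\Gamma\,\Xi, & iG&=P\,\Xi .
\end{align}
The operator $Y=P+Y_1+Y_2$ dresses the paired states with broken pairs, and $\|Y_1\|\le\beta\xi$, $\|Y_2\|\le2\beta^2\xi^2$. We now use $\tilde XP=e^{-ia'\Theta}XP$, and $E\Gamma=-[1+i\cot(A\Theta/2)]/2$ on the broken states. This gives $G=PX[(1+\cos a'\Theta)\cot(A\Theta/2)+\sin a'\Theta]XP$, or
\begin{align}
G&=\tau^2PH_Jf(\Theta)H_JP,\nonumber\\
f(\vartheta)&=\frac{\cos(\vartheta/2)+\cos[(a-a')\vartheta/2]}{4A\sin(\vartheta/2)}.\label{eq_f}
\end{align}
In particular $\|G\|\le\beta\xi^2$. In terms of $\hat B_i=\ket{0}_i\bra{3}$ and $\hat D_i=\hat B_i^\dag\hat B_i$, the action of $G$ on paired states is
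\begin{equation}\label{eq_G}
G=2\tau^2\sum_{i\ne j}J_{ij}^2f(\vartheta_i+\vartheta_j)\bigl[\hat B_j^\dag\hat B_i+\hat D_i(1-\hat D_j)\bigr].
\end{equation}

Next we bound the error. Since $PX_1P=0$, the definitions imply $EY_1-iX_1P=Y_1$ and $EY_2+\Xi=Y_2+iG$. Therefore
\begin{align*}
\|CY-Y-iG\|&\le\xi^3/6+\beta\xi^3/2+2\beta^2\xi^3,\\
\|Ye^{iG}-Y-iG\|&\le\beta^2\xi^4/2+2\beta^2\xi^3,
\end{align*}
where we used $\|Y-P\|\le2\beta\xi$. As $\beta\ge1/2$ and $\xi\le1$, adding the two lines gives
\begin{equation}\label{eq_step}
\|CY-Ye^{iG}\|\le7\beta^2\xi^3 .
\end{equation}
Iterating and replacing $Y$ by $P$ at both ends, we obtain for $n$ cycles:
\begin{equation}\label{eq_bound}
\|(C^n-e^{inG})P\|\le4\beta\xi+7n\beta^2\xi^3 .
\end{equation}
The simplest cycle has $a=1$ and $a'=0$, for which $f=\frac12\cot(\vartheta/2)$.

Static tweezers correspond to this simple cycle with $\vartheta_i=\tau U_i/2$, in the limit $\tau\to0$ at fixed $t=n\tau$. For the ground state and $\eta=h/U<1/2$ we find
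\begin{equation}\label{eq_target}
\|(e^{-i(H_J+H_\text{gs})t}-e^{iu\Lambda})P\|\le(4+7u)\eta .
\end{equation}
Here $\Lambda=PH_J^2P/h^2$, and $u=h^2t/U$ measures time on the scale of bipolaron hopping. Thus $e^{iu\Lambda}$ describes the strongly bound, mobile bipolarons of Ref.~\cite{Gallagher:2025}. This is the evolution that we want to obtain in a hot crystal.

\emph{Thermal pinning}.---With static tweezers the phonon numbers are conserved. In a thermal state they are independent and distributed as $(1-e^{-x_m})e^{-x_mn_m}$, with $x_m=\omega_m/k_\text{B}T$. A single bipolaron on site $i$ has energy $\epsilon_i=(o_3-o_0)I_i\zeta_i$, measured from that of the empty crystal. If it starts on this site, $\|(H-\epsilon_i)\psi(t)\|$ is constant and at most $h$, so that $\|(H_\text{tw}-\epsilon_i)\psi(t)\|\le2h$. The probability $\mathcal P_j$ to find it on site $j$ is then below $4h^2/(\epsilon_i-\epsilon_j)^2$ at all times.

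Suppose that $o_3\neq o_0$. The center-of-mass mode has $b_{1i}=1/\sqrt N$. The breathing mode has $\omega_2=\sqrt3\,\omega_z$ and $b_{2i}\propto Z_i$, with $Z_i$ the equilibrium positions~\cite{James:1998}. The coefficients of $n_1$ and $n_2$ in $\epsilon_i-\epsilon_j$ are therefore proportional to $I_i-I_j$ and $I_iZ_i^2-I_jZ_j^2$. Unless $j$ equals $i$ or its mirror image, one of them is nonzero. For given occupations of the other modes, at most one value of that phonon number makes $\epsilon_i=\epsilon_j$. Taking the thermal average, we get
\begin{equation}\label{eq_pin}
\limsup_{h\to0}\,\sup_t\,\langle\mathcal P_j(t)\rangle\le1-e^{-\sqrt3\,\omega_z/k_\text{B}T}.
\end{equation}
This holds for all $I_i$, so pinning at high temperature cannot be avoided by adjusting the intensities.

The situation changes for balanced tweezers, by which we mean $o_0=o_3$ and $o_1=o_2$. In this case $H_\text{tw}=\sum_iU_i\hat q_i/2$ up to a spin-independent term. All paired states are degenerate for every set of phonon numbers, while the binding remains. The static limit of Eq.~\eqref{eq_G} gives the bipolaron Hamiltonian
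\begin{equation}\label{eq_balanced}
H_\text{b}=-\sum_{i\ne j}\frac{4J_{ij}^2}{U_i+U_j}\bigl[\hat B_j^\dag\hat B_i+\hat D_i(1-\hat D_j)\bigr].
\end{equation}
Hopping and site energies are now of the same order in $h$, so the suppression behind Eq.~\eqref{eq_pin} is absent. Any tweezer can be balanced without changing $\kappa$ by exchanging $\ket0\leftrightarrow\ket3$ and $\ket1\leftrightarrow\ket2$ during half of each tweezer pulse. However, the rates in Eq.~\eqref{eq_balanced} still vary from bond to bond and from one experimental run to the next.

\emph{Mode swapping}.---We now remove these variations, for arbitrary $o_k$ and with the intensities that lead to Eq.~\eqref{eq_Hgs}. An electric potential that oscillates at the difference frequency of two modes can exchange their phonons without affecting the spins~\cite{Gorman:2014,Hou:2024}. We assume that such swaps are available among an odd number $M$ of modes. For odd $N$ these are the axial modes. For even $N$ we add one radial mode, which does not appear in Eq.~\eqref{eq_H}.

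We swap the modes $(1,2),(3,4),\dots$ and then $(2,3),(4,5),\dots$, as in a linear swap network~\cite{Kivlichan:2018}. Together, the two layers move the phonons one step along the loop $1\to3\to5\to\dots\to4\to2\to1$, which contains all $M$ modes. With the hopping lasers off, we apply $M$ tweezer pulses of duration $t_\text{w}$, each followed by one such step. Every mode holds each of the initial occupations exactly once. The factors $\hat n_m+\frac12$ in Eq.~\eqref{eq_H} therefore add up to $\hat{\mathcal N}+M/2$ for every $m$, with $\hat{\mathcal N}=\sum_m\hat n_m$. Up to spin-independent phases, the sequence equals
\begin{equation}\label{eq_swap}
e^{-it_\text{w}(2\hat{\mathcal N}+M)H_\text{gs}}=e^{-i(\hat\Phi/2)\sum_i\hat q_i},
\end{equation}
with $\hat\Phi=Ut_\text{w}(2\hat{\mathcal N}+M)$. The spatial disorder has canceled exactly, and the phonon state enters only through the conserved integer $\mathcal N$.

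\emph{Bipolaron mobility}.---To remove the dependence on $\mathcal N$ we choose $Ut_\text{w}=\pi/2$. Since $M$ is odd, the phase of a broken pair becomes
\begin{equation}\label{eq_lock}
\Phi=\pi\mathcal N+\frac{\pi M}{2}=\pm\frac\pi2\pmod{2\pi},
\end{equation}
where the sign is set by the parity of $\mathcal N$. The term $\pi M/2$ comes from the zero-point energy. Without it, $\Phi$ would be either $0$, for which there is no binding, or $\pi$, for which the pair hopping $f$ vanishes.

We alternate the sequence~\eqref{eq_swap} with hopping pulses of duration $\tau=2/U$. This is the simple cycle with $\xi=2\eta$, $\beta=1/\sqrt2$ and $f=\pm1/2$, so that $G=\pm2\eta^2\Lambda$. After a total hopping time $t=n\tau$ we have $nG=\pm u\Lambda$. For $\eta\le1/3$, Eq.~\eqref{eq_bound} gives
\begin{equation}\label{eq_locked}
\|(C^n-e^{\pm iu\Lambda})P\|\le(4\sqrt2+14u)\eta .
\end{equation}
The matrix $\Lambda$ is real in the occupation basis. The matrix elements of $e^{iu\Lambda}$ and $e^{-iu\Lambda}$ are thus complex conjugates and give the same probabilities.

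We prepare bipolarons on any set of sites and finally measure the level of each ion. Let $\mathcal P(\mathbf k)$ be the probability of the outcome $\mathbf k$, and $\mathcal P_\text{gs}(\mathbf k)$ its value at time $t$ for static tweezers and a crystal in the ground state. The total variation distance between two such distributions is at most the norm distance between the states. Combining Eqs.~\eqref{eq_target} and~\eqref{eq_locked} and averaging over $\mathcal N$, we arrive at
\begin{equation}\label{eq_main}
\frac12\sum_{\mathbf k}\bigl|\mathcal P(\mathbf k)-\mathcal P_\text{gs}(\mathbf k)\bigr|\le(10+21u)\,\eta .
\end{equation}
This holds for every initial phonon state, thermal or not, and the temperature need not be known. The error is of the same order as the one in Eq.~\eqref{eq_target}, which is already present when the cold crystal is described in terms of bipolarons. The probability of a homogeneous energy landscape, estimated in Ref.~\cite{Gallagher:2025} as $P_\text{mobile}=\prod_{m\ge2}(1-e^{-x_m})$, is now equal to one.

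For nearest-neighbor hopping the temperature dependence vanishes exactly, for any $\tau$. Complex conjugation followed by $\hat c_{j\sigma}\to(-1)^j\hat c_{j\sigma}$ leaves $e^{-i\tau H_J}$ invariant and reverses $\Phi$, so both parities give the same $\mathcal P(\mathbf k)$. This is the pulsed version of the dynamical symmetry between attractive and repulsive Hubbard models~\cite{Schneider:2012}.

\emph{Composite tweezer pulses}.---We can avoid the swaps by making $f$ insensitive to its argument. The idea follows maximally flat composite pulses~\cite{Low:2016} and gates that balance contributions of opposite slope~\cite{Ruzic:2022}. We use balanced tweezers with a unit pulse duration $t_0$, so that $\vartheta_i=U_it_0/2$. A global $\pi$ pulse on the transitions $\ket0\leftrightarrow\ket1$ and $\ket2\leftrightarrow\ket3$ maps $\hat q_i\to1-\hat q_i$. Enclosing a tweezer pulse between this pulse and its inverse realizes negative $a$ or $a'$.

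We denote by $f_0$ the function~\eqref{eq_f} for $a=a'=\frac12$, and by $f_k$ the one for $a=k-\frac12$, $a'=-k-\frac12$, with $k=1,\dots,K$. Their poles cancel in the sum,
\begin{equation}
f_0+f_k=\frac{1-\cos k\vartheta}{4\sin(\vartheta/2)}=\frac12\sum_{l=1}^k\sin\left[(l-\tfrac12)\vartheta\right].
\end{equation}
We define $c_l=\binom{2K-1}{K-l}/\bigl[(2l-1)\binom{2K-1}{K-1}\bigr]$, which decreases from $c_1=1$ to $c_{K+1}=0$. The weights $w_k=c_k-c_{k+1}$ are positive and sum to one. With $w_0=1$ we get
\begin{equation}
F(\vartheta)=\sum_{k=0}^Kw_kf_k(\vartheta)=\frac12\sum_{l=1}^Kc_l\sin\left[(l-\tfrac12)\vartheta\right].
\end{equation}
At $\vartheta=\pi$ the series alternates, so $F(\pi)\ge(1-c_2)/2\ge1/3$. The binomial theorem gives $F'(\vartheta)\propto\cos^{2K-1}(\vartheta/2)$. For $0\le\vartheta\le2\pi$, the difference $F(\pi)-F(\vartheta)$ is thus proportional to $\int_0^{v_0}v^{2K-1}(1-v^2)^{-1/2}dv$, with $v_0=|\cos(\vartheta/2)|$. Rescaling $v$ by $v_0$ and using $F(0)=0$, we find
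\begin{equation}\label{eq_flat}
0\le1-F(\vartheta)/F(\pi)\le\cos^{2K}(\vartheta/2).
\end{equation}

To change from one cycle to another without breaking pairs, we ramp the hopping. A segment consists of $s\ge2$ cycles $C_n=Q_nE$, in which $X$ is multiplied by $\lambda_n=\sin(\pi n/s)$. Note that $\sum_{n=1}^s\lambda_n^2=s/2$. We set $\delta_n=\lambda_n-\lambda_{n-1}$, $\delta_{s+1}=0$, and
\begin{equation*}
W_n=P+\lambda_nY_1+\lambda_n^2Y_2+\delta_{n+1}Y',\qquad Y'=-\Gamma EY_1 .
\end{equation*}
Here $\|Y'\|\le\beta^2\xi$ and $E(Y'-Y_1)=Y'$. It follows that $C_nW_{n-1}-W_ne^{i\lambda_n^2G}$ consists of a term bounded by Eq.~\eqref{eq_step} and of
\begin{align*}
&(\lambda_{n-1}^2-\lambda_n^2)C_nY_2+\delta_n(Q_n-1)Y'\\
&+\delta_{n+1}Y'(1-e^{i\lambda_n^2G})+(\delta_n-\delta_{n+1})Y'.
\end{align*}
Both $\lambda_n$ and $\lambda_n^2$ have total variation at most two, and $|\delta_1|+\sum_n|\delta_n-\delta_{n+1}|=4\sin(\pi/s)$. Since $W_0=P+\delta_1Y'$ and $W_s=P$, summing over the segment gives
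\begin{equation}\label{eq_segment}
\|(C_s\cdots C_1-e^{isG/2})P\|\le\beta^2\Bigl(7s\xi^3+7\xi^2+\frac{4\pi\xi}{s}\Bigr).
\end{equation}

A round consists of the segments $k=0,\dots,K$, with $\tau$ replaced by $\sqrt{w_k}\,\tau$ in segment $k$. We choose $\xi=\tau h=1/s$. Since $\sum_k w_k=2$ and $\sum_k\sqrt{w_k}\le2\sqrt K$, the errors~\eqref{eq_segment} add up to at most $(28+8\pi\sqrt K)\beta^2/s^2$. The norms of the $K+1$ exponents sum to at most $\beta/s$, so merging them into one exponential costs at most $\beta^2/(2s^2)$. One round therefore equals $\exp[is\tau^2PH_JF(\Theta)H_JP/2]$ on paired states, with an error below $54\beta^2\sqrt K/s^2$. By Eq.~\eqref{eq_flat} this approximates $e^{i\Delta u\Lambda}$, with $\Delta u=F(\pi)/(2s)\ge1/(6s)$.

It remains to bound the thermal spread of the $\vartheta_i$. The ratio $\vartheta_i/\langle\vartheta_i\rangle$ is a weighted average of the variables $r_m=(n_m+\frac12)/(\bar n_m+\frac12)$, with $\bar n_m$ the mean occupation. From $x_m(\bar n_m+\frac12)\ge1$ we find that $r_m>r_+\ge1$ has probability at most $e^{1-r_+}$. Fewer than $2y$ values of $n_m$ satisfy $n_m+\frac12<y$, and each has probability at most $1/(\bar n_m+1)$. Hence $r_m<r_-$ has probability at most $2r_-$. In addition, $r_m\ge\tanh(x_1/2)$ always holds. We take $r_+=\ln(2eN/p)$ and $r_-=\max[p/4N,\tanh(x_1/2)]$. With probability at least $1-p$, all $r_m$ then lie between these two values, whose ratio is
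\begin{equation}\label{eq_R}
R=\ln\Bigl(\frac{2eN}{p}\Bigr)\min\Bigl[\frac{4N}{p},\,\coth\frac{\omega_z}{2k_\text{B}T}\Bigr].
\end{equation}
We set the intensities such that $\langle\vartheta_i\rangle=\pi/(3r_+)$. Then $\pi/(3R)\le\vartheta_i\le\pi/3$, and $\sin(\Theta/2)\ge\sqrt3/(2R)$ on the relevant broken states, so we may take $\beta=R/\sqrt3$. For $s\ge2R$ and after $u/\Delta u$ rounds, the trace distance $\mathcal D$ between the spin state and the one evolved with $e^{iu\Lambda}$ obeys
\begin{equation}\label{eq_composite}
\mathcal D\le p+u\left(\frac{108R^2\sqrt K}{s}+e^{-3K/(4R^2)}\right).
\end{equation}
Choosing $p$, $K$ and $s$ in this order makes $\mathcal D$ arbitrarily small. Because $R$ stays bounded as $T\to\infty$, one choice serves for all temperatures, and only the tweezer intensities have to be adjusted. The intensities need no precise calibration, since a spread by a given factor only multiplies $R$ by that factor. The price is a longer sequence than with mode swaps.

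\emph{Experimental considerations}.---We take the parameters of Ref.~\cite{Gallagher:2025}: ten $^{40}$Ca$^+$ ions with $\omega_z=2\pi\times0.5$~MHz, for which $\omega_z/k_\text{B}=24~\mu$K. The states $\ket0$ and $\ket3$ are the $m_j=\pm3/2$ sublevels of $D_{5/2}$, and $\ket1$ and $\ket2$ are the sublevels of $S_{1/2}$. Their circularly polarized tweezer gives the frequencies $2\pi\times(7,33,32,-21)$~kHz. With their intensity profile and the mode frequencies of Ref.~\cite{James:1998}, summing $U=\kappa I_i\zeta_i$ in the form $U\sum_iI_i^{-1}=\kappa\sum_m1/(4\omega_m)$ gives $U\approx2\pi\times0.37$~kHz. At the Doppler temperature of $500~\mu$K, their estimate of the mobile fraction evaluates to $P_\text{mobile}<10^{-6}$.

Linearly polarized light shifts the sublevels $\pm m_j$ equally and is therefore balanced. For a beam along the magnetic field, the shifts are the averages of those for the two helicities. The frequencies become $2\pi\times(-14,32.5,32.5,-14)$~kHz, and $\kappa$ is unchanged. The regime of Eq.~\eqref{eq_balanced} can thus be reached by changing only the polarization.

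At $500~\mu$K the chain average of $\zeta_i$ is about 22 times its zero-point value. A single broken pair then acquires a mean phase $\pi$ in $t_0\approx60~\mu$s. If this phase varies by $\pm50\%$, the static hopping rate varies by a factor of three, whereas $F$ stays within $30\%$, $12\%$ and $5\%$ of its maximum for $K=1$, $2$ and $3$. As an example we take $K=1$, $s=10$ and $J\tau=0.2$, with a nearest-neighbor hopping $J=2\pi\times200$~Hz, which is in the range quoted in Ref.~\cite{Marijanovic:2026}. A round then contains 20 carrier pulses and about 4~ms of tweezer and hopping pulses, and the pair hopping rate is about $2\pi\times8$~Hz. This estimate uses Eq.~\eqref{eq_G}. The worst-case bound~\eqref{eq_composite} is not informative at such small $s$, and we have not simulated the dynamics.

The scheme with mode swaps has the tighter bound but is more demanding. It uses $t_\text{w}\approx0.7$~ms and $2M=22$ layers of swaps per cycle. A relative intensity error $\varepsilon$ changes $\Phi$ by $\varepsilon\pi(\mathcal N+M/2)$, and the effect of an imperfect swap also grows with the occupations. Swaps in about $100~\mu$s with errors near $1\%$ have been shown for three ions~\cite{Hou:2024}. Much smaller errors would be needed at the Doppler temperature, where composite pulses are the more practical option. In all cases, the temperature is ultimately limited by the validity of Eq.~\eqref{eq_H}, which requires harmonic tweezer potentials and hopping lasers in the Lamb-Dicke regime.

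\emph{Conclusions}.---We have shown that bipolarons bound by quadratic spin-phonon coupling do not require a cold ion crystal. Thermal pinning results from the difference between the tweezer potentials of empty and doubly occupied sites, and disappears when they are equal. With mode swaps, the zero-point energy fixes the bipolaron dynamics for every phonon state. With composite tweezer pulses, the same dynamics is approached with a number of pulses that stays bounded as the temperature increases. The bounds apply to several bipolarons, so that their collisions may be studied without sub-Doppler cooling. They grow with the particle number, and it would be interesting to derive bounds for local observables at fixed density.

\end{document}
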